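\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bH}{\mathbf H}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ch}{\mathrm{c.h.}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\x}{\mathsf x}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On the varieties generated by intervals of convex sets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2,$ and let $[S,T]$ be the lattice of convex sets lying
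between a nonempty compact convex set $S$ and an open convex set
$T\subseteq\R^n.$
We determine all inclusions among the varieties that such lattices
generate.
When $S$ has interior points and $T$ is bounded, the identities of
$[S,T]$ turn out to determine the pair $(S,T)$ up to a projective
transformation.
Bergman showed that the lattices of all convex sets, and of convex
sets containing the origin, in successive dimensions, generate a
strictly increasing chain of varieties.
We show that above the variety generated by the convex subsets of the
line, every gap in his chain contains continuum many varieties, and no
term is finitely based.
Both ranges are best possible.
His questions on cones, half-spaces and ``surface phenomena'' are also
answered.
\end{abstract}

\maketitle

\section{Conventions, background, summary.}\label{S.intro}

We write $\ch(X)$ for the convex hull of $X,$ and $\Conv(\R^n)$ for the
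lattice of convex subsets of $\R^n.$
For convex sets $S\subseteq T,$ the interval $[S,T]$ is the sublattice
of convex sets between them.
The variety generated by a lattice $L$ is $\V(L),$ and the dual of a
variety $\W$ is $\W\op.$
Inequalities between lattice terms count as identities.
The closed unit ball about $0$ will be called $B,$ the open ball of
radius $r>1$ about $0$ will be $B_r,$ and the half-space $x_n\geq0$
will be $H.$

A {\em cone} is a set of vectors containing $0$ and closed under sums
and nonnegative multiples.
The cones in $\R^d$ form a lattice $\Cone(\R^d)$ under intersection and
sum.
We identify $p\in\R^n$ with $(p,1)\in\R^{n+1},$ and so affine functions
on $\R^n$ with linear functionals on $\R^{n+1}.$
Writing $\hat X$ for the cone generated by $X\subseteq\R^n,$ we get an
embedding $x\mapsto\hat x$ of $\Conv(\R^n)$ in $\Cone(\R^{n+1}),$ which
we often treat as an inclusion.
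A projective transformation $\phi$ that is {\em finite} on a convex set
$X$ (sends no point of $X$ to infinity) is induced by some
$g\in\GL_{n+1}(\R)$ with $g\hat X=\widehat{\phi(X)}.$
Put
\begin{align*}
\bC_n&=\V(\Conv(\R^n)), & \bP_n&=\V([\{0\},\R^n]),\\
\bK_n&=\V(\Cone(\R^n)), & \bH_n&=\V([\{0\},H]).
\end{align*}
The evident embeddings give
$\bC_{n-1}\subseteq\bK_n\subseteq\bP_n\subseteq\bC_n$ and
$\bC_{n-1}\subseteq\bH_n\subseteq\bP_n.$

The study of these varieties was begun by Huhn \cite{Hu}, whose
$n$-distributive law is
$$\textstyle D_n:\quad x\wedge\bigvee_i y_i\ =\
\bigvee_i\,(x\wedge\bigvee_{j\neq i}y_j)\qquad(1\leq i,j\leq n+1).$$
Let $E_n$ be the weaker law gotten by applying
$(((-)\vee z')\wedge z)\vee\bigvee_i y_i$ to both sides of $D_n.$
Two earlier results form our point of departure.\medskip

\noindent{\bf Theorem} (Bergman \cite[\S\S4--5]{Be}){\bf.} {\it
All the inclusions in the chain
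\begin{equation}\label{e.chain}
\bP_1\subset\bC_1\subset\bP_2\subset\bC_2\subset\bP_3\subset\cdots
\end{equation}
are strict.
For $n\geq1,$ $\bP_n$ satisfies $D_n,$ and $\bC_n$ satisfies the dual
of $E_n.$}\medskip

\noindent{\bf Theorem} (Semenova and Wehrung \cite{SW}){\bf.} {\it
The variety generated by the lattices of convex subsets of finite
chains contains the lattice of convex subsets of every chain
{\rm(}and so equals $\bC_1).$
It is finitely based, and has only countably many subvarieties.}\medskip

Bergman \cite[\S\S6, 9]{Be} asks whether $\bK_n$ differs from its
neighbors in~(\ref{e.chain}), and where $\bH_n$ lies.
For $S$ compact and $T$ open, he asks whether $\V([S,T])$ can be smaller
than $\bP_n,$ and whether it must be when $S$ has interior points and
$T$ is bounded.
He also suggests that projective transformations may help to classify
these varieties.

We shall see that they give a complete classification
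(Theorems~\ref{T.main} and~\ref{T.equal}).
From this we deduce that each gap of~(\ref{e.chain}) after the first
contains continuum many varieties (Theorem~\ref{T.gaps}).
The same method identifies $\bH_n,$ and shows that no term
of~(\ref{e.chain}) after $\bC_1$ is finitely based
(Theorems~\ref{T.half} and~\ref{T.nfb}).
By the theorem of Semenova and Wehrung, neither range can be enlarged.
The source of all these results is a rigidity property proved in
\S\S\ref{S.lift}--\ref{S.rigid}.

From here on, $n\geq2.$

\section{Inclusions that come from moving sets.}\label{S.move}

Two facts about a lattice term $t$ follow at once by induction on $t$
(cf.\ \cite[\S\S7--8]{Be}).
\begin{itemize}
\item[(F1)] If the $x_i$ are convex sets (or cones) and
$p\in t(x_1,\dots,x_m),$ then $p\in t(y_1,\dots,y_m)$ for some finitely
generated $y_i\subseteq x_i.$
\item[(F2)] On compact convex sets, $t$ commutes with intersections of
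decreasing sequences of arguments.
\end{itemize}
By (F1), $\bK_n$ is generated by the lattice of polyhedral cones.
Polarity is an anti-automorphism of that lattice, so $\bK_n\op=\bK_n.$

\begin{lemma}\label{L.suff}
Let $S\subseteq T$ and $S'\subseteq T'$ be convex subsets of $\R^n,$
with $S$ compact and nonempty.
Suppose that for every finite $X\subseteq T$ and every compact convex
neighborhood $S_0$ of $S,$ some $g\in\GL_{n+1}(\R)$ satisfies
$g\hat X\subseteq\hat T'$ and $\hat S'\subseteq g\hat S_0.$
Then $\V([S,T])\subseteq\V([S',T']).$
\end{lemma}
\begin{proof}
Suppose $s\leq t$ fails at $x_1,\dots,x_m\in[S,T],$ and let $p$ lie in
the value of $s$ but not in that of $t.$
By (F1) there are finite $X_i\subseteq x_i$ with
$p\in s(\ch(X_1),\dots,\ch(X_m)).$
By (F2), for small enough $S_0$ the value of $t$ at the sets
$\ch(X_i\cup S_0)$ omits $p.$
Choose $g$ for this $S_0$ and $X=\bigcup X_i.$
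The cones $g\hat X_i+\hat S'$ belong to $[S',T'],$ and lie between
$g\hat X_i$ and $g(\hat X_i+\hat S_0).$
So at these arguments, $gp$ lies in the value of $s$ but not of $t.$
\end{proof}

Let us call $(S,T)$ a {\em shell} if $S$ is a nonempty compact convex
subset of an open convex set $T\subseteq\R^n.$

\begin{corollary}\label{C.bounds}
For every shell, $\bH_n\subseteq\V([S,T])\subseteq\bP_n.$
Moreover, $\bP_n$ is the join of the varieties $\V([B,B_r]).$
\end{corollary}
\begin{proof}
The upper bound holds because $S\neq\emptyset.$
For the lower bound, take coordinates in which $0\in T$ and $x_n<0$ on
$S.$
Apply Lemma~\ref{L.suff}, with $(\{0\},H)$ and $(S,T)$ as the two
pairs, using $g(x,x_0)=(\delta x,\ x_0+bx_n).$
This sends $x\in H$ to the point $\delta x/(1+bx_n).$
For small $\delta>0$ and all $b\geq0,$ that point lies in $T$ for all
$x$ in a given finite subset of $H.$
The inverse map sends $y\in S$ to $y/(\delta+b|y_n|),$ which tends to
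$0$ uniformly as $b\to\infty.$

Finally, Lemma~\ref{L.suff} with dilations gives
$\bP_n=\V([B,\R^n]).$
By (F1), an identity that fails in $[B,\R^n]$ fails at bounded sets.
\end{proof}

\section{Lifting points.}\label{S.lift}

To prove a converse to Lemma~\ref{L.suff}, we must get geometry out of
an inclusion of varieties.
Let $L$ be a lattice, and consider lattice terms in variables $\x_a$
$(a\in L).$
Write $t^\circ\in L$ for the value of $t$ under $\x_a\mapsto a.$

Let $M$ be a sublattice of $\Cone(\R^{n+1}).$
Regard the ordered field $\R,$ the lattice $M,$ and the relation of
membership of vectors in elements of $M$ as a two-sorted first-order
structure, with a name for every subset of every $\R^k.$
By a {\em model of $L$ over $M$} we mean a $\kappa$-saturated
elementary extension $(F,{}^*\!M)$ of this structure, where
$\kappa>|L|+\aleph_0,$ together with an assignment of an element of
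${}^*\!M$ to each $\x_a.$
The elements of ${}^*\!M$ are cones in $F^{n+1},$ with intersection and
sum as lattice operations.
So each term $t$ has a value $t'\subseteq F^{n+1}.$
If $j\in L$ is join-irreducible (which we take to exclude a least
element), a {\em lift} of $j$ is a vector $u\in F^{n+1}$ such that for
all terms $t,$
$$u\in t'\ \iff\ j\leq t^\circ.$$

\begin{lemma}[cf.\ J\'onsson \cite{Jo}]\label{L.root}
Let $j$ be join-irreducible in $L,$ and let $L\in\W\vee\V(M)$ for a
variety $\W.$
Suppose $\W$ satisfies an identity $s_0\leq t_0$ with
$j\leq s_0^\circ$ and $j\not\leq t_0^\circ.$
Then $j$ has a lift in some model of $L$ over $M.$
In particular, this conclusion holds whenever $L\in\V(M).$
\end{lemma}
\begin{proof}
Take finitely many terms $s_i$ with $j\leq s_i^\circ$ and $t_k$ with
$j\not\leq t_k^\circ,$ including $s_0$ and $t_0.$
Put $s=\x_j\wedge\bigwedge_i s_i$ and $t=\bigvee_k(\x_j\wedge t_k).$
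Then $s^\circ=j>t^\circ,$ so $s\leq t$ fails in $L.$
Since it holds in $\W,$ it fails in $M.$
Thus for some values of the variables in $M,$ some vector lies in every
$s_i$ and in no $t_k.$
The compactness theorem now gives the model.
For the last sentence, take $\W$ trivial, $s_0=\x_j,$ and $t_0=\x_a$
with $a<j.$
\end{proof}

For the rest of this section, and in \S\ref{S.rigid}, we assume:
\begin{equation}\label{e.hyp}
\parbox{0.86\textwidth}{$S\subseteq\R^n$ is a nonempty compact convex
set; $\Omega$ is a nonempty connected open set disjoint from $S;$
$T=\ch(S\cup\Omega);$ $L$ contains $[S,T]$ as an ideal; and a model of
$L$ over some $M$ is given, in which some point of $\Omega$ has a lift.}
\end{equation}
The last clause is understood as follows.
Write $\gen X=\ch(S\cup X).$
Each $p\in\Omega$ is an extreme point of $\gen p,$ so $\gen p$ is
join-irreducible in $L.$
By a lift of $p$ we mean a lift of $\gen p.$

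For $C\in[S,T],$ let $\alpha(C)$ be the union of the cones $t'$ with
$t^\circ\leq C.$
This is a cone, which increases with $C,$ and
$$\alpha(C)\cap\alpha(C')=\alpha(C\cap C'),\qquad
\alpha(C)+\alpha(C')\subseteq\alpha(C\vee C').$$
A lift of $p$ lies in $\alpha(C)$ if and only if $p\in C.$

Let $Z(f)$ denote the zero set of an affine function $f.$
Call $f$ {\em admissible} if $f>0$ on $S$ and $Z(f)$ meets $\Omega.$
Let $A$ be the union of the cones $\alpha(C)$ with $C$ compact, and
$A_f$ the union of those for which, in addition, $f>0$ on $C.$
These are again cones.
We shall often use the fact that for convex $C,$
\begin{equation}\label{e.face}
X\subseteq Z(f)\ \implies\
\ch(C\cup X)\cap Z(f)=\ch((C\cap Z(f))\cup X).
\end{equation}

\begin{lemma}\label{L.split}
Let $f$ be admissible.
Let $q_1,\dots,q_k\in\Omega\cap Z(f)$ be the vertices of a simplex
whose relative interior contains $p\in\Omega.$
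Then every lift $u$ of $p$ is a sum $v_1+\dots+v_k,$ where $v_i$ is a
lift of $q_i.$
\end{lemma}
\begin{proof}
If $\gen{q_i}\leq t_i^\circ$ for each $i,$ then
$\gen p\leq\bigvee t_i^\circ,$ so $u\in\sum t_i'.$
The terms $t$ with $\gen{q_i}\leq t^\circ$ are closed under meets.
So by saturation we can write $u=\sum v_i,$ with $v_i\in t'$ for all
such $t.$

Suppose $v_i\in t'$ although $\gen{q_i}\not\leq t^\circ.$
Then $v_i\in\alpha(C),$ where $C=t^\circ\wedge\gen{q_i}\in[S,T].$
As $q_i\notin C,$ we have $f>0$ on $C.$
Now $u\in\alpha(C\vee\gen{q_j\mid j\neq i}),$ while by~(\ref{e.face}),
$p\notin C\vee\gen{q_j\mid j\neq i}.$
This contradicts the assumption that $u$ lifts $p.$
\end{proof}

For distinct $p,q\in\Omega,$ say that $p$ {\em sees} $q$ if the line
through them misses $S.$
That line then lies in $Z(f)$ for some admissible $f.$
Choose $q'\in\Omega$ with $p$ strictly between $q$ and $q'.$
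Lemma~\ref{L.split} writes any lift $u$ of $p$ as $v+v',$ with $v,v'$
lifts of $q,q'.$
We call such a $v$ a {\em neighbor of $u$ over} $q.$

Seeing is an open symmetric relation, and since $n\geq2,$ each point of
$\Omega$ sees some other.
Hence the equivalence relation it generates has open classes.
As $\Omega$ is connected,
\begin{equation}\label{e.conn}
\parbox{0.86\textwidth}{any two points of $\Omega$ are linked by a
finite sequence of points of $\Omega,$ each of which sees the next.}
\end{equation}

\begin{lemma}\label{L.pointed}
Every point of $\Omega$ has a lift.
If $u$ is a lift of a point of $\Omega,$ then $-u\notin A.$
\end{lemma}
\begin{proof}
The first statement follows from~(\ref{e.conn}).
For the second, note that $W=A\cap-A$ is a subspace of $F^{n+1}.$
Being finite-dimensional, it lies in $\alpha(C)$ for a single compact
$C\in[S,T].$
If a lift $u$ lies in $W,$ then so does every neighbor $v$ of $u,$
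since $-v=v'-u.$
By~(\ref{e.conn}), every point of $\Omega$ then has a lift in
$\alpha(C),$ so $C=T.$
But the extreme points of $T$ lie in $S\cup\Omega,$ and none lies in
the open set $\Omega.$
So if $T$ were compact it would equal $S,$ which it does not.
\end{proof}

\begin{lemma}\label{L.support}
{\rm(i)} In the situation of Lemma~\ref{L.split}, no linear combination
$\sum c_iv_i$ with the $c_i$ not all zero lies in $A_f.$
In particular, the $v_i$ are linearly independent.

{\rm(ii)} If moreover $k=n,$ there is a linear functional $\xi$ on
$F^{n+1}$ that vanishes on the $v_i$ and is positive on
$A_f\setminus\{0\}.$

{\rm(iii)} Let $u$ lift $p,$ let $v$ be a neighbor of $u$ over $q,$ and
let $C\in[S,T]$ be compact and disjoint from $\ch(p,q).$
Then $\lambda u+\mu v\notin\alpha(C)$ for all $\lambda,\mu\geq0,$ not
both zero.
\end{lemma}
\begin{proof}
(i) Suppose $z=\sum c_iv_i\in\alpha(C),$ with $C$ compact and $f>0$ on
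$C.$
If the largest coefficient, say $c_i,$ is positive, then
$$\textstyle u=z/c_i+\sum_{j\neq i}(1-c_j/c_i)\,v_j\ \in\
\alpha(C\vee\gen{q_j\mid j\neq i}),$$
which is impossible by~(\ref{e.face}).
Otherwise all coefficients are $\leq0$ and some $c_i$ is negative.
Then $-v_i\in A,$ contrary to Lemma~\ref{L.pointed}.

(ii) Let $z_0\in A_f$ lift a point of $\Omega$ where $f>0.$
By~(i) we can choose $\xi,$ with kernel spanned by the $v_i,$ so that
$\xi(z_0)>0.$
Also by~(i), $\xi$ vanishes at no nonzero element of $A_f.$
If $\xi(z)<0$ with $z\in A_f,$ then $\xi$ kills a positive combination
of $z$ and $z_0.$
That combination is therefore $0,$ and $-z_0\in A,$ a contradiction.

(iii) Take an admissible $f$ vanishing at $p$ and $q.$
Then $f>0$ on $C\cap\gen{p,q}.$
So if $\lambda u+\mu v=(\lambda+\mu)v+\lambda v'$ lay in $\alpha(C),$
it would lie in $A_f,$ contrary to~(i).
\end{proof}

This is already enough to separate $\bK_n$ from $\bP_n.$

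\begin{corollary}\label{C.cone}
$\bH_n\not\subseteq\bK_n.$
Hence $\bK_n\neq\bP_n$ and $\bC_{n-1}\neq\bH_n.$
\end{corollary}
\begin{proof}
Take $S=\{0\},$ $\Omega=\inr H,$ and $L=[S,T]\subseteq[\{0\},H].$
If $L\in\bK_n,$ then Lemma~\ref{L.root} gives us~(\ref{e.hyp}), with
$M$ the lattice of cones inside one hyperplane of $\R^{n+1}.$
All lifts then lie in a hyperplane.
But the lifts $v_1,\dots,v_n,z_0$ in the proof of
Lemma~\ref{L.support}(ii) are linearly independent.
\end{proof}

\section{A local M\"obius net.}\label{S.net}

Let $F$ be an ordered field containing $\R.$
Given $0\neq u\in F^{n+1},$ divide $u$ by the largest absolute value of
its coordinates and take standard parts.
The result is a nonzero real vector $\bar u.$
Define $\bar\xi$ likewise for a nonzero functional $\xi.$
Note that $\xi(u)\geq0$ implies $\bar\xi(\bar u)\geq0.$
For $p\in\R^n,$ we write $u\sim p$ if $\bar u$ is a positive multiple
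of $p.$

The next lemma adapts the classical net construction of M\"obius
\cite{Mo} to a situation where no incidences are given, and where only
points near one point and hyperplanes near one hyperplane are
available.

\begin{lemma}\label{L.net}
Let $U\subseteq\R^n$ be open, and let $V$ be an open set of nonconstant
affine functions, some member of which vanishes at some point of $U.$
Suppose given vectors $v_q\in F^{n+1}$ $(q\in U)$ and functionals
$\xi_f$ $(f\in V)$ such that $\xi_f(v_q)$ has the same sign as $f(q)$
whenever $f(q)\neq0.$
Then there is a $g\in\GL_{n+1}(F)$ such that $g^{-1}v_q\sim q$ for all
$q$ in some nonempty open subset of $U.$
\end{lemma}
\begin{proof}
Say that a vector $w$ {\em represents} $q\in U$ if the sign condition
remains true with $w$ in place of $v_q.$
Define similarly what it means for a functional to represent $f\in V.$
We claim:
\begin{equation}\label{e.span}
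\parbox{0.86\textwidth}{If $f\in V,$ and $w_1,\dots,w_n$ represent
affinely independent points $q_1,\dots,q_n\in U\cap Z(f),$ then the
$w_i$ are linearly independent, and some functional vanishing on them
represents $f.$}
\end{equation}
Indeed, consider a relation $\sum c_iw_i+\sum b_kv_{p_k}=0,$ where
$p_k\in U$ and $b_kf(p_k)>0.$
A small perturbation $f'\in V$ of $f$ keeps the signs of $f$ at the
$p_k,$ and can be chosen so that $c_if'(q_i)>0$ whenever $c_i\neq0.$
Applying $\xi_{f'}$ shows that the relation has no nonzero coefficient.
So the $w_i$ are independent, and the vectors $f(p)v_p$ with $p\in U$
and $f(p)\neq0$ all lie strictly on one side of their span.
This proves~(\ref{e.span}).

Perturbing the point instead of the function gives the dual statement.
If $n$ functionals represent linearly independent members of $V$ that
vanish at $q\in U,$ then they are independent, and some vector in
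their common kernel represents $q.$

We next place a configuration inside $U.$
In a projective $n$-space with affine coordinates $x_1,\dots,x_n,$ let
$\mathcal X$ consist of the cube $[0,1]^n$ and the infinite points
$\infty_1,\dots,\infty_n$ of the axes.
Let $\mathcal Y$ consist of the hyperplane at infinity and the
hyperplanes
$$x_i=c,\qquad x_i=x_j,\qquad x_i+x_j=2c\qquad(i\neq j,\ 0\leq c\leq1).$$
The point $e=(3,4,\dots,n+2)$ lies on no member of $\mathcal Y,$ and
the hyperplane $\sum x_i=\sum e_i$ through $e$ misses $\mathcal X.$
Choose affine coordinates $y_i$ on our original $\R^n$ in which the
given point of $U$ is the origin and the given member of $V$ is $y_n.$
Map the first space projectively so that this hyperplane goes to
infinity, and $e$ to the infinite point of the $y_n$-axis.
By compactness, $\mathcal X$ becomes bounded, and $\mathcal Y$ becomes
a family of hyperplanes $y_n=a_0+\sum_{i<n}a_iy_i$ with bounded
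coefficients.
Now multiply $y_1,\dots,y_{n-1}$ by a small $\varepsilon>0,$ and $y_n$
by $\varepsilon^2.$
Then $\mathcal X$ lands in $U,$ and each member of $\mathcal Y$ becomes
$Z(f)$ for some $f\in V.$
We keep the old names for the images.

The points $\infty_1,\dots,\infty_n,$ $(0,\dots,0),$ $(1,\dots,1)$ form
a projective frame, any $n$ points of which span a member of
$\mathcal Y.$
By~(\ref{e.span}), any $n+1$ of the corresponding vectors $v_q$ are
independent.
So there is a $g\in\GL_{n+1}(F)$ taking each frame point $q$ to a
nonzero multiple of $v_q.$
Call $q\in\mathcal X$ {\em good} if one of $\pm gq$ represents $q.$
Call $Z(f)\in\mathcal Y$ good if one of $\pm fg^{-1}$ represents $f.$
By~(\ref{e.span}) and its dual, a member of $\mathcal Y$ spanned by $n$
good points is good, and so is a point of $\mathcal X$ that is the
intersection of $n$ good hyperplanes.

Let $Q$ be the set of $c\in[0,1]$ for which all the hyperplanes $x_i=c$
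are good.
Then $0,1\in Q,$ the points of $Q^n$ are good, and the hyperplanes
$x_i=x_j$ are good.
Let $a<b$ belong to $Q.$
The hyperplane $x_i+x_j=a+b$ is spanned by two points of $Q^n$ and the
$\infty_k$ with $k\neq i,j,$ so it is good.
Intersecting it with $x_i=x_j$ and the hyperplanes $x_k=0$
$(k\neq i,j)$ gives a good point.
This point and the $\infty_k$ with $k\neq i$ span $x_i=(a+b)/2.$
Thus $Q$ is closed under midpoints, and the good points are dense in
the cube.

Every point of the cube lies on $Z(f)$ for some $f\in V.$
So we can find $f_0\in V,$ and a nonempty open subset $U_1$ of the
cube, on which $f_0>0$ and $\overline{\xi_{f_0}g}$ has a constant
nonzero sign.
Replacing $g$ by $-g$ if need be, we make that sign positive.
Then for good $q\in U_1$ it is $gq,$ rather than $-gq,$ that represents
$q.$
By density, whenever $f\in V$ and $Z(f)$ meets $U_1,$ the functional
$\overline{\xi_fg}$ is a positive multiple of $f.$

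Finally, let $q\in U_1$ and $y=\overline{g^{-1}v_q}.$
Take $f\in V$ with $f(q)=0.$
For any affine $h$ with $h(q)>0,$ and small $\varepsilon>0,$ the last
paragraph gives
$(f+\varepsilon h)(y)\geq0\geq(f-\varepsilon h)(y),$ whence
$h(y)\geq0.$
So $y$ is a positive multiple of $q.$
\end{proof}

\section{Rigidity.}\label{S.rigid}

We return to the hypotheses~(\ref{e.hyp}).
Say that $g\in\GL_{n+1}(F)$ {\em charts} a point $p\in\Omega$ if $p$
has a lift $u$ with $g^{-1}u\sim p.$

\begin{lemma}\label{L.local}
Some $g$ charts every point of some nonempty open subset of $\Omega.$
\end{lemma}
\begin{proof}
Choose an admissible $f_*,$ an $(n{-}1)$-simplex
$\Delta\subseteq\Omega\cap Z(f_*),$ and distinct points $p_*,q_*$ in
the relative interior of $\Delta.$
For $f$ near $f_*,$ let $\Delta_f$ be the orthogonal projection of
$\Delta$ onto $Z(f).$
The following conditions hold when $(p,q,f)=(p_*,q_*,f_*),$ and hence,
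by compactness, at all nearby triples:
$f$ is admissible, $\Delta_f$ is an $(n{-}1)$-simplex in $\Omega,$
$p$ sees $q,$ and
\begin{equation}\label{e.shadow}
\gen{p,q}\cap Z(f)\ \text{ lies in the relative interior of }\Delta_f.
\end{equation}
Fix $p$ near $p_*$ with $f_*(p)<0.$
Take open neighborhoods $U$ of $q_*$ and $V$ of $f_*$ so small that the
above conditions hold for all $q\in U$ and $f\in V,$ and that moreover
$f(p)<0$ and $Z(f)$ meets $U.$

Fix a lift $u$ of $p,$ and for each $q\in U$ a neighbor $v_q$ of $u$
over $q.$
Given $f\in V,$ pick $q_0\in U\cap Z(f).$
By~(\ref{e.shadow}) and Lemma~\ref{L.split},
$v_{q_0}=w_1+\dots+w_n,$ where the $w_i$ lift the vertices $q_i$ of
$\Delta_f.$
Let $\xi=\xi_f$ be the functional given by Lemma~\ref{L.support}(ii).
If $q\in U$ and $f(q)>0,$ then $v_q\in A_f,$ so $\xi(v_q)>0.$
By Lemma~\ref{L.net}, it remains only to show that $f(q)<0$ implies
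$\xi(v_q)<0.$

We first show that $\xi(u)<0.$
Let $z_0$ lift a point $p_0$ with $f(p_0)>0.$
If $\xi(u)\geq0,$ then $u=\sum c_iw_i+cz_0$ with $c\geq0.$
The $c_i$ cannot all be $\geq0,$ since
$p\notin\gen{p_0,q_1,\dots,q_n}.$
Letting $c_i<0$ be the least of them, we get
$$u+|c_i|\,v_{q_0}\in\alpha(C),\qquad\text{where }\
C=\gen{\{p_0\}\cup\{q_j\mid 1\leq j\leq n,\ j\neq i\}}.$$
Now $f\geq0$ on $C,$ and $C$ meets $Z(f)$ in a proper face of
$\Delta_f.$
So $C$ is disjoint from $\ch(p,q_0),$ contradicting
Lemma~\ref{L.support}(iii).

Now suppose $f(q)<0$ but $\xi(v_q)\geq0.$
Then some convex combination $z$ of $u$ and $v_q$ has $\xi(z)=0;$ say
$z=\sum c_iw_i.$
Since $\gen{\Delta_f}$ is disjoint from $\ch(p,q),$
Lemma~\ref{L.support}(iii) shows that some $c_i$ is negative.
Since $z\in A,$ Lemma~\ref{L.pointed} then shows that some $c_i$ is
positive.
Let $I=\{i\mid c_i>0\},$ and let $J$ be its complement in
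$\{1,\dots,n\}.$
Then
$$\textstyle\sum_{i\in I}c_iw_i\ =\ z+\sum_{j\in J}|c_j|\,w_j\ \in\
\alpha(C),$$
where
$C=\gen{q_i\mid i\in I}\cap\gen{\{p,q\}\cup\{q_j\mid j\in J\}}.$
The first of these two sets lies in $\{f\geq0\},$ and meets $Z(f)$ in
the proper face of $\Delta_f$ indexed by $I.$
The second misses that face, by~(\ref{e.face}) and~(\ref{e.shadow}).
So $f>0$ on $C,$ contradicting Lemma~\ref{L.support}(i).
\end{proof}

Once started, a chart continues over all of $\Omega.$

\begin{lemma}\label{L.global}
If $g$ charts every point of a nonempty open subset of $\Omega,$ then
it charts every point of $\Omega.$
Moreover, for every admissible $f,$
\begin{equation}\label{e.valid}
f(\overline{g^{-1}z})\geq0\quad\text{for all nonzero }z\in A_f.
\end{equation}
\end{lemma}
\begin{proof}
Change coordinates in $F^{n+1}$ so that $g$ is the identity.
Let $G\neq\emptyset$ be the interior of the set of charted points.

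We claim that~(\ref{e.valid}) holds for each admissible $f$ that
vanishes at a point $p\in G.$
Take a lift $u\sim p,$ and split it along a small $(n{-}1)$-simplex
about $p$ in $Z(f).$
Lemma~\ref{L.support}(ii) gives a $\xi$ that is positive on
$A_f\setminus\{0\},$ with $\xi(u)=0.$
Then $\bar\xi(p)=0,$ and $\bar\xi(q)\geq0$ for all $q\in G$ with
$f(q)>0.$
So $\bar\xi$ is a positive multiple of $f,$ and the claim follows.

Next suppose $p\in G$ sees $q.$
Write a lift $u\sim p$ as $v+v',$ with $v,v'$ lifts of $q,q',$ as in
the definition of a neighbor.
Let $f$ be admissible and vanish at these points.
If $h$ is affine and $h(q)>0,$ then for small $\varepsilon>0$ the claim
applies to $f+\varepsilon h,$ and $v\in A_{f+\varepsilon h}.$
So $(f+\varepsilon h)(\bar v)\geq0.$
It follows that $f(\bar v)\geq0,$ and that if $f(\bar v)=0,$ then
$v\sim q.$
The same holds for $v'$ and $q'.$

Scale the equation $u=v+v'$ so that the largest absolute value of a
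coordinate of $v$ or $v'$ is $1,$ and take standard parts.
We get $\lambda p=\mu\bar v+\mu'\bar v',$ with
$\lambda,\mu,\mu'\geq0$ and $\mu,\mu'$ not both $0.$
Applying $f$ gives $\mu f(\bar v)=\mu'f(\bar v')=0.$
So $\mu\bar v$ and $\mu'\bar v'$ are nonnegative multiples of $q$ and
$q'.$
These two vectors are independent and $p$ is a positive combination of
them, so both multiples are positive.
Hence $v\sim q.$

The points seen by $p$ form an open set, so they all lie in $G.$
By~(\ref{e.conn}), $G=\Omega,$ and the claim now applies to every
admissible $f.$
\end{proof}

\section{Classifying the intervals.}\label{S.class}

Let $(S,T)$ be a shell, and $S'\subseteq T'$ any convex subsets of
$\R^n.$
We write $(S,T)\preceq(S',T')$ for the following condition:
\begin{quote}
For all compact convex sets $S_0\subseteq T_0\subseteq T$ with
$S\subseteq\inr S_0,$ there is a projective transformation $\phi,$
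finite on $T_0,$ such that $S'\subseteq\phi(S_0)$ and
$\phi(T_0)\subseteq T'.$
\end{quote}
The next lemma is stated with a little extra generality, for use in
\S\ref{S.gaps}.

\begin{lemma}\label{L.nec}
Let $M$ be a sublattice of $[\emptyset,T']$ in which every member with
nonempty interior contains $S'.$
If some point of $T\setminus S$ has a lift in a model of $[S,T]$ over
$M,$ then $(S,T)\preceq(S',T').$
\end{lemma}
\begin{proof}
Since $n\geq2,$ the open set $\Omega=T\setminus S$ is connected,
so~(\ref{e.hyp}) holds with $L=[S,T].$
By Lemmas~\ref{L.local} and~\ref{L.global}, some $g$ charts all of
$\Omega.$
We write ${}^*\!X$ for the extension of a set $X$ to our model.
Given $S_0$ and $T_0,$ choose polytopes $S_1,T_1$ with
$$S\subseteq\inr S_1,\qquad S_1\subseteq\inr S_0,\qquad
T_0\subseteq\inr T_1,\qquad T_1\subseteq T.$$

The vertices $p_i$ of $T_1$ lie in $\Omega,$ so they have lifts $u_i$
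with $g^{-1}u_i\sim p_i.$
Any vectors close enough to the $p_i$ generate a cone containing
$\hat T_0,$ so the $g^{-1}u_i$ generate a cone containing
${}^*\hat T_0.$
As all lifts lie in ${}^*\hat T',$ we get
$g\,{}^*\hat T_0\subseteq{}^*\hat T'.$

Next take $n+1$ affinely independent points
$q_i\in(\inr S_1)\setminus S,$ and put $t=\bigvee_i\x_{\gen{q_i}}.$
Since these points are charted, $t'$ spans $F^{n+1},$ and therefore
contains ${}^*\hat S'.$
The functions $f$ that define the facets of $S_1$ are admissible and
positive on $t^\circ,$ so $t'\subseteq A_f.$
By~(\ref{e.valid}), each nonzero $z\in{}^*\hat S'$ has
$\overline{g^{-1}z}\in\hat S_1.$
The nonzero vectors of $\hat S_1$ are interior to $\hat S_0,$ so
${}^*\hat S'\subseteq g\,{}^*\hat S_0.$

Our extension is elementary, so some $g\in\GL_{n+1}(\R)$ satisfies
$g\hat T_0\subseteq\hat T'$ and $\hat S'\subseteq g\hat S_0.$
\end{proof}

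\begin{theorem}\label{T.main}
Let $n\geq2,$ let $(S,T)$ be a shell in $\R^n,$ and let
$S'\subseteq T'$ be arbitrary convex subsets of $\R^n.$
Then
$$\V([S,T])\subseteq\V([S',T'])\ \iff\ (S,T)\preceq(S',T').$$
\end{theorem}
\begin{proof}
For ``$\Rightarrow$'', apply Lemmas~\ref{L.root} and~\ref{L.nec} with
$M=[S',T'].$
For ``$\Leftarrow$'', use Lemma~\ref{L.suff}.
There we may shrink $S_0$ so that it lies in $T,$ and take
$T_0=\ch(S_0\cup X).$
\end{proof}

Shells of different dimensions need no separate treatment.
By Corollary~\ref{C.bounds} and~(\ref{e.chain}), the one of smaller
dimension always gives a strictly smaller variety.

Call a shell {\em proper} if $S$ has nonempty interior and $T$ is
bounded.
For these, the approximating sets can be dispensed with.

\begin{theorem}\label{T.equal}
Let $(S,T)$ and $(S',T')$ be proper shells in $\R^n,$ $n\geq2.$

{\rm(i)} $\V([S,T])\subseteq\V([S',T'])$ if and only if some projective
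transformation $\phi,$ finite on $T,$ satisfies $S'\subseteq\phi(S)$
and $\phi(T)\subseteq T'.$

{\rm(ii)} $\V([S,T])=\V([S',T'])$ if and only if some such $\phi$
satisfies $\phi(S)=S'$ and $\phi(T)=T'.$

{\rm(iii)} The varieties $\V([B,B_r])$ increase strictly with $r.$
\end{theorem}
\begin{proof}
In (i) and (ii), ``if'' is clear.
Assume the inclusion in~(i).
By Theorem~\ref{T.main}, there are compact convex sets
$S_k\subseteq T$ decreasing to $S,$ convex sets $T_k$ increasing to
$T,$ and invertible $g_k$ of norm $1,$ with
$\hat S'\subseteq g_k\hat S_k$ and $g_k\hat T_k\subseteq\hat T'.$
Pass to a subsequence converging to some $g\neq0.$

Then $g$ maps $\hat T$ into the closure of $\hat T',$ which contains no
line.
So $g$ kills no nonzero vector of $\hat T:$ such vectors are interior,
and killing one would force $g=0.$
Hence there is a $c>0$ with $\|g_kx\|\geq c\|x\|$ for all
$x\in\hat S_1$ and all large $k.$
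Writing $y\in\hat S'$ as $g_kx_k$ with $x_k\in\hat S_k,$ we see that the
$x_k$ are bounded, so $y\in g\hat S.$
As $\hat S'$ spans $\R^{n+1},$ $g$ is invertible.
It therefore maps the open set $\hat T\setminus\{0\}$ into
$\hat T'\setminus\{0\},$ the interior of the closure of $\hat T'.$
This proves~(i).

The same argument, with constant sequences $S_k$ and $T_k,$ shows that
$$\Gamma=\{g\mid\hat S\subseteq g\hat S,\ g\hat T\subseteq\hat T\}$$
is compact modulo positive scalars.
It is closed under products, and a nonempty compact subsemigroup of a
Hausdorff topological group is a subgroup.
So each $g\in\Gamma$ satisfies $g\hat S=\hat S$ and $g\hat T=\hat T.$
Applying this to the composite of the two maps given by~(i) yields~(ii).
It also shows that no $\phi$ has $B\subseteq\phi(B)$ and
$\phi(B_r)\subseteq B_{r'}$ with $r'<r,$ which gives~(iii).
\end{proof}

We can now settle both of Bergman's questions on surface phenomena.

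\begin{corollary}\label{C.surface}
For a shell $(S,T),$ one has $\V([S,T])=\bP_n$ if and only if $T$
contains every line through two distinct points of $S.$
In particular, if $T$ is bounded, equality holds only when $S$ is a
point.
\end{corollary}
\begin{proof}
By Theorem~\ref{T.main}, equality means that
$(\{0\},\R^n)\preceq(S,T).$
If this holds, then for each $r$ there is a $\phi$ with
$S\subseteq\phi(B)$ and $\phi(B_r)\subseteq T.$
Given distinct $a,b\in S,$ let the line through them meet $\phi(B_r)$
in a segment with ends $c,d,$ in the order $c,a,b,d.$
The cross ratio $(1+|ab|/|ca|)(1+|ab|/|bd|),$ computed in $B_r,$ tends
to $1$ as $r\to\infty.$
So both ends recede to infinity, and $T$ contains the line.

Conversely, suppose $T$ contains all these lines, and let $0\in S.$
Being open and convex, $T$ is invariant under translation by the span
of $S.$
For $\phi$ we may then take a linear map that expands this span and
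contracts a complement, each by a large factor.
\end{proof}

\section{The gaps in the chain.}\label{S.gaps}

For the gap above $\bP_n$ we need lattices that contain a shell but
fail $E_n.$
For $r>2,$ let $P_r$ be the intersection of $B_r$ with the hyperplane
$x_n=2,$ and put
$$L_r\ =\ [B,B_r]\ \cup\ [\emptyset,P_r].$$
This is a sublattice of $\Conv(\R^n),$ increasing with $r.$

\begin{lemma}\label{L.Lr}
If $\W$ satisfies $E_n$ and $2<r'<r,$ then
$L_r\notin\W\vee\V(L_{r'}).$
\end{lemma}
\begin{proof}
Write $\gen X=\ch(B\cup X).$
Let $y_1,\dots,y_n$ be the singletons of the vertices of an
$(n{-}1)$-simplex in $P_r,$ let $y_{n+1}=B,$ and put $Y=\bigvee y_i.$
Take $p_0$ on the segment from the barycenter of the simplex to $0,$
close to the barycenter but distinct from it.
Then $p_0$ lies in $Y,$ but in no join of $n$ of the $y_i,$ and its last
coordinate $h$ lies in $(1,2).$
With $x=\gen{p_0},$ the left side of $D_n$ is $x.$
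The right side is a subset $b$ of $x$ that omits the extreme point
$p_0,$ and so lies in $\{x_n<h\}.$

Choose $p_1,p_2\in B_r$ in the hyperplane $x_n=h,$ with $p_1\notin Y$
and $p_1$ strictly between $p_0$ and $p_2.$
Put $z=\gen{p_1}$ and $z'=\gen{p_2}.$
Then $p_1$ lies in $((x\vee z')\wedge z)\vee Y.$
On the other hand, $p_1$ is an extreme point of $z\vee Y$ that lies in
neither $b\vee z'$ nor $Y.$
So $p_1\notin((b\vee z')\wedge z)\vee Y.$

Thus $\gen{p_1}$ lies below the left side of an instance of $E_n,$ but
not below the right.
It is join-irreducible in $L_r,$ since $p_1\notin P_r.$
If $L_r\in\W\vee\V(L_{r'}),$ Lemma~\ref{L.root} gives it a lift in a
model over $L_{r'}.$
Discard the variables not indexed by $[B,B_r].$
Then Lemma~\ref{L.nec} gives $(B,B_r)\preceq(B,B_{r'}),$ contrary to
Theorems~\ref{T.main} and~\ref{T.equal}(iii).
\end{proof}

\begin{theorem}\label{T.gaps}
All the inclusions in
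$$\bC_1\subset\bK_2\subset\bP_2\subset\bC_2\subset\bK_3\subset\bP_3
\subset\bC_3\subset\cdots$$
are strict.
For $n\geq2,$ each of the gaps $\bK_n\subset\bP_n,$
$\bP_n\subset\bC_n$ and $\bC_n\subset\bK_{n+1}$ contains a chain of
varieties order-isomorphic to $\R.$
So does the gap between $\bP_n$ and any proper subvariety of $\bP_n.$

In particular, every gap of\/ {\rm(\ref{e.chain})} other than the first
contains exactly $2^{\aleph_0}$ varieties.
\end{theorem}
\begin{proof}
Let $\W$ be a proper subvariety of $\bP_n;$ by Corollary~\ref{C.cone},
$\bK_n$ is one.
By Corollary~\ref{C.bounds}, some identity $s_0\leq t_0$ of $\W$ fails
in some $[B,B_{r_0}].$
Let $p$ be a point in the value of $s_0$ but not of $t_0;$ necessarily
$p\notin B.$
Suppose $r_0\leq r'<r$ and $[B,B_r]\in\W\vee\V([B,B_{r'}]).$
Then Lemma~\ref{L.root} gives $p$ a lift over $[B,B_{r'}],$ and
Lemma~\ref{L.nec} gives $(B,B_r)\preceq(B,B_{r'}),$ which is false.
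So the varieties $\W\vee\V([B,B_r])$ $(r>r_0)$ increase strictly.

By Bergman's theorem, $\bP_n$ and $\bC_n\op$ both satisfy $E_n.$
So by Lemma~\ref{L.Lr}, the varieties $\bP_n\vee\V(L_r)$ increase
strictly with $r,$ as do the varieties $\bC_n\op\vee\V(L_r).$
The former lie between $\bP_n$ and $\bC_n.$
Since $\bK_{n+1}$ is self-dual, the duals of the latter lie between
$\bC_n$ and $\bK_{n+1}.$

To see that $\bC_1\neq\bK_2,$ it is enough to note that $\bC_1$ is not
self-dual (cf.\ \cite[\S10]{Be}).
It satisfies the dual of $E_1,$ while $E_1$ fails at
$(y_1,x,y_2,z,z')=(\{0\},\{1\},\{2\},\{3\},\{4\}).$
The last assertion follows because there are only $2^{\aleph_0}$ sets
of lattice identities.
\end{proof}

\section{Thin shells, and finite bases.}\label{S.thin}

When $T$ is close to $S,$ short identities can only examine small
pieces of $T\setminus S.$
Let us make this precise.
In a pseudometric space $\Sigma,$ let $N(p,a)$ be the set of points at
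distance $\leq a$ from $p.$
Call a closure operator $\cl$ on $\Sigma$ with
$\cl(\emptyset)=\emptyset$ {\em $\eta$-local} if $p\in\cl(X)$ always
implies $p\in\cl(X\cap N(p,\eta)).$
Note that then $\cl(N(p,a))\subseteq N(p,a+\eta).$

\begin{lemma}\label{L.depth}
Suppose $\cl$ is $\eta$-local, and an inequality between terms of depth
$\leq k$ fails in the lattice of closed sets.
Then for some $p,$ it fails in the ideal generated by
$\cl(N(p,k\eta)).$
\end{lemma}
\begin{proof}
Let $p$ lie in $s(x_1,\dots,x_m)$ but not in $t(x_1,\dots,x_m).$
Put $y_i=\cl(x_i\cap N(p,k\eta))\subseteq x_i.$
By induction, a term $w$ of depth $\leq l\leq k$ satisfies
$$w(x_1,\dots,x_m)\cap N(p,(k-l)\eta)\ \subseteq\ w(y_1,\dots,y_m).$$
So $p$ lies in $s(y_1,\dots,y_m),$ but not in $t(y_1,\dots,y_m).$
\end{proof}

For $2\leq m\leq n,$ let $D$ be the closed unit ball and $D^+$ the open
ball of radius $r>1$ in $\R^m,$ and let $K=[-1,1]^{n-m}.$
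Put
$$S=D\times K,\qquad T=D^+\times K,\qquad\eta=4\arccos(1/r).$$
As the distance between two points of $T\setminus S,$ take the angle
between their projections to $\R^m.$
We again write $\gen X=\ch(S\cup X).$

\begin{lemma}\label{L.thin}
{\rm(i)} The closure operator $X\mapsto\gen X\setminus S$ on
$T\setminus S$ is $\eta$-local.

{\rm(ii)} If $T_1\in[S,T],$ and $T_1\setminus S$ lies in a closed
half-space with $0$ on its boundary, then $[S,T_1]\in\bH_n.$
\end{lemma}
\begin{proof}
(i) A compact convex subset of $T\setminus S$ projects to a set that a
hyperplane separates from $D.$
So its diameter is at most $\eta/2.$
Let $p\in\gen X\setminus S,$ where we may assume $X$ finite.
Write $p$ as a convex combination of a point $s\in S$ and points of
$X,$ with the weight of $s$ as large as possible.
Let $X_0$ be the set of points of $X$ with positive weight.
Then $\ch(X_0)$ misses $S,$ since otherwise that weight could be
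increased.
Also $p\in\ch(s,q)$ for some $q\in\ch(X_0),$ and $\ch(p,q)$ misses $S.$
Hence $X_0\subseteq N(p,\eta).$

(ii) Call the half-space $H'.$
The map $x\mapsto x\cap H'$ from $[S,T_1]$ to $[\{0\},H']$ is one-to-one
and preserves meets.
To see that it preserves joins, let $p\in(x\vee y)\setminus S.$
Then $p\in\ch(s,q)$ with $s\in S$ and
$q\in\ch((x\cup y)\setminus S)\subseteq(x\cap H')\vee(y\cap H').$
We may take $s$ to be the last point of $S$ on this segment.
It is then a limit of points of $T_1\setminus S,$ so
$s\in S\cap H'.$
\end{proof}

\begin{theorem}\label{T.half}
For $n\geq2,$ $\bH_n=\bigcap_{r>1}\V([B,B_r]).$
Thus $\bH_n$ is the intersection of the varieties $\V([S,T])$ over all
shells in $\R^n.$
It is strictly smaller than each of these, and strictly larger than
$\bC_{n-1}.$
\end{theorem}
\begin{proof}
Take $m=n.$
By Lemmas~\ref{L.depth} and~\ref{L.thin}, an identity of $\bH_n$ of
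depth $k$ holds in $[B,B_r]$ as soon as $(k+1)\eta\leq\pi/2.$
With Corollary~\ref{C.bounds}, this gives the first two statements.
No shell satisfies $(S,T)\preceq(\{0\},H):$ taking
$S_0\subseteq\inr T_0$ would make $0$ an interior point of $H.$
Theorem~\ref{T.main} and Corollary~\ref{C.cone} complete the proof.
\end{proof}

Our last result comes from unrolling a thin shell.
Short identities do not notice the change, but rigidity does.

\begin{theorem}\label{T.nfb}
For $n\geq2,$ no variety between $\bH_n$ and $\bK_{n+1}$ is finitely
based.
This includes $\bP_n,$ $\bC_n,$ and $\V([S,T])$ for every shell in
$\R^n.$
Hence $\Conv(\R^d)$ has a finite basis of identities if and only if
$d\leq1,$ and the same holds for the lattice of convex subsets of
$\R^d$ containing $0.$
\end{theorem}
\begin{proof}
Take $m=2$ above, with $r$ so close to $1$ that $\eta\leq1/8.$
Let $\Sigma=\R\times(1,r)\times K,$ with distance $|\theta-\theta'|$
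measured in the first coordinate.
Define the covering map $\pr:\Sigma\to T\setminus S$ by
$\pr(\theta,\rho,y)=(\rho\cos\theta,\,\rho\sin\theta,\,y).$
For $X\subseteq\Sigma,$ put
$$\cl(X)\ =\ \{p\in\Sigma\mid\pr(p)\in\gen{\pr(X\cap N(p,1))}\}.$$
By Lemma~\ref{L.thin}(i), the radius $1$ may be replaced here by
$\eta.$
Hence $p\in\cl(\cl(X))$ implies
$\pr(p)\in\gen{\pr(X\cap N(p,2\eta))},$ and so $p\in\cl(X).$
Thus $\cl$ is an $\eta$-local closure operator.
Let $L$ be its lattice of closed sets.

If $X\subseteq N(p,3/8),$ then $\cl(X)\subseteq N(p,1/2),$ and $\pr$
maps $\cl(X)$ bijectively onto $\gen{\pr(X)}\setminus S.$
(It is onto because each point of the latter set is within $\eta$ of
$\pr(X),$ and so has a preimage $q\in N(p,1/2),$ for which
$X\subseteq N(q,1).)$
Consequently,
\begin{equation}\label{e.ideal}
\parbox{0.86\textwidth}{for $Y\subseteq N(p,1/4),$ the map
$x\mapsto S\cup\pr(x)$ is an isomorphism from the ideal of $L$
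generated by $\cl(Y)$ onto $[S,\gen{\pr(Y)}].$}
\end{equation}
These ideals belong to $\bH_n,$ by Lemma~\ref{L.thin}(ii).
By Lemma~\ref{L.depth}, $L$ therefore satisfies every identity of
$\bH_n$ of depth $k,$ provided $k\eta\leq1/4.$
So a finitely based variety containing $\bH_n$ contains $L$ once $r$ is
close enough to $1.$
It suffices, then, to show that $L\notin\bK_{n+1}.$

Suppose the contrary.
For $i\geq0$ let
$$\Omega_i\ =\ \{(\theta,\rho,y)\in\Sigma\mid
|\theta-i/4|<1/4,\ y\in\inr K\},$$
where $\inr K=K$ if $n=2.$
By~(\ref{e.ideal}), $L$ contains a copy of $[S,\gen{\pr(\Omega_i)}]$ as
an ideal.
In this copy, a lift of $\pr(p)$ for $p\in\Omega_i$ means a lift of
$\cl(\{p\}),$ a notion that does not depend on $i.$
Lemma~\ref{L.root} gives a model of $L$ over $\Cone(\R^{n+1})$ in which
some point of $\Omega_0$ has a lift.
Apply Lemma~\ref{L.local} to $\Omega_0,$ and then Lemma~\ref{L.global}
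to the overlapping sets $\Omega_0,\Omega_1,\dots$ in turn.
We get a single $g$ such that every $p\in\bigcup\Omega_i$ has a lift
$u_p$ with $g^{-1}u_p\sim\pr(p).$

Choose $p,p_0,\dots,p_n\in\Omega_0$ with $\pr(p)$ interior to the
simplex with vertices $\pr(p_i).$
Let $q$ be obtained from $p$ by adding $2\pi$ to $\theta.$
Since $\pr(q)=\pr(p),$ the vector $u_q$ is a positive combination of
the $u_{p_i}.$
So it lies in $t',$ where $t=\bigvee_i\x_{\cl(\{p_i\})}.$
By the definition of a lift, $q\in\cl(\{p_0,\dots,p_n\}).$
But $q$ is at distance more than $1$ from every $p_i,$ a contradiction.

For the last sentence of the theorem, the case of $\Conv(\R^1)$ is due
to Semenova and Wehrung, and the remaining lattices with $d\leq1$ are
distributive.
\end{proof}

\section{Notes on related work.}\label{S.notes}

Gruber \cite{Gr} determined the endomorphisms of the lattice of convex
bodies, and Schneider \cite{Sc} those of the lattice of closed convex
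cones.
Their results begin with a homomorphism.
An inclusion of varieties provides no such map, and
\S\S\ref{S.lift}--\ref{S.rigid} supply a substitute for one.
Feldman \cite{Fe} asks when the first-order theory of a convex body
determines it up to affine or projective equivalence.
Theorem~\ref{T.equal} concerns a pair of bodies, and uses only lattice
identities.

The decompositions in Lemma~\ref{L.split} come from tight join-covers,
a standard tool for lattices of convex sets; see \cite{SW} and
\cite{SaW}.
That order types can force projective position is also a known idea;
see \cite{GPS} and \cite{GH}.
Lemma~\ref{L.net} is a version suited to our limited supply of
hyperplanes.
Disproving a finite basis by means of lattices that lie in a variety
only locally is a classical method (cf.\ \cite{Mc}).
Our unrolled shell is similar in spirit to the minor-minimal
nonrealizable chirotopes of \cite{BS}.

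\section{Some questions.}

The rigidity argument needs $n\geq2,$ so it does not tell us whether
$\bK_2$ is finitely based, or how many varieties lie between $\bC_1$
and $\bK_2.$
Theorem~\ref{T.nfb} also leaves open the question of relative bases.
For $n\geq2,$ can $\bP_n$ be defined within $\bC_n,$ or $\bC_n$ within
$\bP_{n+1},$ by finitely many identities?

\end{document}
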